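\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Elementary LWP for the Novikov-Veselov equation]
{An elementary proof of low regularity local well-posedness for the zero
energy Novikov-Veselov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Gr\"unrock showed that the zero energy Novikov-Veselov equation
\[
\partial_tu+(\partial^3+\overline\partial^3)u
+3\big(\partial(u\overline\partial^{-1}\partial u)
+\overline\partial(u\partial^{-1}\overline\partial u)\big)=0
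\]
is locally well-posed in $H^s(\R^2)$ for $s>-\frac34$ and, for data of mean
zero, in $H^s_0(\T^2)$ for $s>-\frac15$. Both theorems are derived here from
one application of the Cauchy-Schwarz inequality, followed by an explicit
integral on the plane and a divisor count on the torus. Neither Strichartz
estimates nor Schmidt's theorem on lattice points is needed. In the periodic
case the simpler argument reaches every $s>-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The zero energy Novikov-Veselov equation
\begin{equation}\tag{NV}\label{NV}
\partial_tu+(\partial^3+\overline\partial^3)u+3\mathcal N(u)=0,\qquad
\mathcal N(u)=\partial(u\overline\partial^{-1}\partial u)
+\overline\partial(u\partial^{-1}\overline\partial u),
\end{equation}
with $\partial=\frac12(\partial_x-i\partial_y)$ and
$\overline\partial=\frac12(\partial_x+i\partial_y)$, goes back to work on the
Schr\"odinger operator in the plane \cite{NV}. For functions independent of
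$y$ it reduces to the Korteweg-de Vries equation (KdV). In contrast to KdV it
has smooth solutions which blow up \cite{TT}. Global solutions for special
classes of data have been obtained from its integrable structure by Perry
\cite{Perry}, Music and Perry \cite{MP}, and Nachman, Perry and Tataru
\cite{NPT}.

For general data the theory is based on Bourgain's Fourier restriction norm
method \cite{B}. Angelopoulos \cite{Angel} proved local well-posedness in
$H^s(\R^2)$ for $s>\frac12$, and Kazeykina and Mu\~noz \cite{KM} did the same
at nonzero energy. Adams and Gr\"unrock \cite{AG} discovered that the
symmetrized symbol of $\mathcal N$ contains the resonance function as a
factor. This took them to $s>-\frac34$ on $\R^2$ and to $s>-\frac15$ on $\T^2$.
On the plane they combine the dispersive estimate of Ben-Artzi, Koch and Saut
\cite{BKS}, the resulting Strichartz estimates up to the neighbourhood of the
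endpoint, and a discussion of several frequency and modulation regimes. On the
torus they apply Schmidt's theorem \cite{Schmidt} to a family of hyperbolas and
to a family of cubic curves. Recently Chapouto, Correia and Ramos \cite{CCR}
reached $s>-1$ for real data on $\R^2$, at every energy, by an infinite normal
form expansion and a gauge transform. An appendix of their paper extends the
direct contraction argument for $s>-\frac34$ to all energies. They do not treat
the periodic problem.

Our purpose is a short, self-contained proof of both theorems of \cite{AG}. We
keep their factorization of the symbol, which takes one line to verify. We then
bound the multiplier by a kernel that is symmetric in the three interacting
frequencies, so that it no longer matters which modulation is the largest.
Three facts remain to be used.
\begin{itemize}
\item On $\R^2$, the function $|\lambda-pq|^{-\gamma}$ is locally integrable
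in $(p,q)$ for $0<\gamma<1$, uniformly in $\lambda$. This replaces the
Strichartz estimates.
\item On $\T^2$, a nondegenerate hyperbola has $O(K^\e)$ lattice points in a
square of side $K$, by the divisor bound. This replaces Schmidt's theorem.
\item The degenerate hyperbolas contribute a bounded operator, because two
points determine a line. This replaces the cubic curves.
\end{itemize}
Besides these we need only the standard linear estimates of the method. The
periodic result comes out for all $s>-\frac12$. To our knowledge this range is
new. It answers the second open question in \cite{AG} except at the endpoint.

Several of the tools are borrowed. Lemma~\ref{CS}(a) is the Cauchy-Schwarz
argument of Kenig, Ponce and Vega \cite{KPV}. The frequency-restricted
estimates of \cite{COS}, on which \cite{CCR} is built, are a development of it.
Conjugating one factor and localizing to squares are standard devices, see
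\cite{Tao01}. They occur in \cite{AG} too, as does the separate treatment of
degenerate hyperbolas. Lemma~\ref{plane} is a variant of the known $L^4$
smoothing estimate, and Lemma~\ref{count} is classical. The pair count in
Lemma~\ref{lines} is in the spirit of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST}.

\section{Main results and general arguments}

All functions may be complex valued. Passing from $u(t)$ to $-12u(4t)$ we bring
the initial value problem for \eqref{NV} into the form
\begin{equation}\label{IVP}
\partial_tu+(\partial_x^3-3\partial_x\partial_y^2)u=\mathcal N(u)
=\tfrac12B(u,u),\qquad u(0)=u_0,
\end{equation}
where $B$ is symmetric and bilinear. We write spatial frequencies as complex
numbers $\zeta=\xi+i\eta$. In the nonperiodic case they range over $G=\C$ with
Lebesgue measure. In the periodic case, where we work in the space
$H^s_0(\T^2)$ of data with mean zero, they range over $G=\Z[i]\setminus\{0\}$
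with counting measure. The linear group $U(t)$ has the symbol $e^{it\varphi}$,
where
\[
\varphi(\zeta)=\xi^3-3\xi\eta^2=\Re\zeta^3 .
\]
With $\sigma=\tau-\varphi(\zeta)$, $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$ and the
space-time Fourier transform $\widehat u$, we set in both cases
\[
\|u\|_{X_{s,b}}=\|\jb\zeta^s\jb\sigma^b\widehat u\|_{L^2(G\times\R)},\qquad
\|u\|_{Y^s}=\|\jb\zeta^s\jb\sigma^{-1}\widehat u\|_{L^2_\zeta L^1_\tau}.
\]
(The periodic spaces carry a dot in \cite{AG}.) The restrictions of elements of
$X_{s,b}$ to $|t|<\delta$, with the quotient norm, form the Banach space
$X^\delta_{s,b}$. Solutions of \eqref{IVP} are understood in the sense of
Duhamel's formula.

\begin{theorem}\label{thm1}
For every $s>-\frac34$ there is $b>\frac12$ with the following property. Given
$R>0$ there is $\delta>0$ such that \eqref{IVP} has exactly one solution
$u\in X^\delta_{s,b}\subset C([-\delta,\delta],H^s(\R^2))$ whenever
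$\|u_0\|_{H^s(\R^2)}\le R$. On this ball, $u_0\mapsto u\in X^\delta_{s,b}$ is a
Lipschitz map.
\end{theorem}

\begin{theorem}\label{thm2}
Let $s>-\frac12$. Given $R>0$ there is $\delta>0$ such that \eqref{IVP} has
exactly one solution $u\in X^\delta_{s,1/2}\cap C([-\delta,\delta],H^s_0(\T^2))$
whenever $u_0\in H^s_0(\T^2)$ and $\|u_0\|_{H^s}\le R$. On this ball,
$u_0\mapsto u\in X^\delta_{s,1/2}$ is a Lipschitz map.
\end{theorem}

Both theorems follow from the estimate
\begin{equation}\label{key}
\|B(u,v)\|_{X_{s,b-1}}+\|B(u,v)\|_{Y^s}\lesssim
\|u\|_{X_{s,b}}\|v\|_{X_{s,\beta}}+\|u\|_{X_{s,\beta}}\|v\|_{X_{s,b}}
\end{equation}
for some $0<\beta<\frac12\le b<1-\beta$. We shall prove it with $b>\frac12$ on
$\R^2$ and with $b=\frac12$ on $\T^2$. The proof bounds the convolution integral
defining $\widehat{B(u,v)}$ in absolute value, and so also gives a meaning to
$B(u,v)$.

Let us recall the usual deduction of the theorems from \eqref{key}. Fix
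$\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and put
$\psi_\delta(t)=\psi(t/\delta)$ for $0<\delta\le1$. For $\frac12\le b<1$,
$0\le c\le b$ and $\nu>0$ one has
\begin{align*}
\|\psi Uu_0\|_{X_{s,b}}&\lesssim\|u_0\|_{H^s},\\
\Big\|\psi\int_0^tU(t-t')F(t')\,dt'\Big\|_{X_{s,b}}
&\lesssim\|F\|_{X_{s,b-1}}+\|F\|_{Y^s},\\
\|\psi_\delta u\|_{X_{s,c}}&\lesssim_\nu\delta^{\frac12-c-\nu}\|u\|_{X_{s,b}},
\end{align*}
and the integral belongs to $C(\R,H^s)$ if $F\in Y^s$. See
\cite[Section~2]{GTV} and \cite[Section~2.6]{Tao06}. These statements concern
the time variable alone and hold for any real phase function and either choice
of $G$.

Let $\mathcal D(u,v)=\int_0^tU(t-t')B(u,v)(t')\,dt'$. Since $B$ is local in
time, we may compute $\mathcal D(u,v)$ for $|t|<\delta$ from arbitrary
extensions of $u$ and $v$, multiplied by $\psi_\delta$. Choose $\nu$ so that
$\mu=1-b-\beta-2\nu>0$. Then \eqref{key} gives
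\begin{equation}\label{contr}
\|Uu_0\|_{X^\delta_{s,b}}\le C\|u_0\|_{H^s},\qquad
\|\mathcal D(u,v)\|_{X^\delta_{s,b}}\le
C\delta^\mu\|u\|_{X^\delta_{s,b}}\|v\|_{X^\delta_{s,b}},
\end{equation}
and $\mathcal D(u,v)\in C([-\delta,\delta],H^s)$. If $4C^2R\delta^\mu\le1$, the
map $u\mapsto Uu_0+\frac12\mathcal D(u,u)$ is a contraction with constant
$\frac12$ on the ball of radius $2CR$ in $X^\delta_{s,b}$. Its fixed point is a
continuous solution and depends on $u_0$ with Lipschitz constant $2C$.

Two arbitrary solutions $u,v\in X^\delta_{s,b}$ with the same data satisfy
$u-v=\frac12\mathcal D(u+v,u-v)$. By \eqref{contr} on a shorter interval they
agree near $t=0$. By time translation the set $\{|t|<\delta:u(t)=v(t)\}$ is
therefore open, and by continuity it is relatively closed. Hence $u=v$. It
remains to prove \eqref{key}.

\section{The resonance function and a symmetric reduction}

We use variables $(\zeta_j,\tau_j)\in G\times\R$, $j=1,2,3$, subject to
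$\sum\zeta_j=0$ and $\sum\tau_j=0$. Integration under these constraints, or
under the first alone if no $\tau_j$ occurs, is denoted by $\int_*$. Put
$N_j=|\zeta_j|$ and $\sigma_j=\tau_j-\varphi(\zeta_j)$. The resonance function
is
\begin{equation}\label{res}
r=-(\sigma_1+\sigma_2+\sigma_3)=3\Re(\zeta_1\zeta_2\zeta_3)
=\tfrac34\varphi(\zeta_3)-\tfrac34\Re\big(\zeta_3(\zeta_1-\zeta_2)^2\big),
\end{equation}
as $\sum\zeta_j^3=3\zeta_1\zeta_2\zeta_3$ and
$4\zeta_1\zeta_2=\zeta_3^2-(\zeta_1-\zeta_2)^2$. The symbol of $B$ is $im$,
where
\[
m=-\Re\Big(\zeta_3\Big(\frac{\zeta_1}{\overline{\zeta_1}}
+\frac{\zeta_2}{\overline{\zeta_2}}\Big)\Big)
=-\frac{2\Re(\zeta_1\overline{\zeta_2})}{N_1^2N_2^2}\,
\Re(\zeta_1\zeta_2\zeta_3).
\]
This is the factorization of \cite{AG}. It shows that $B(u,v)$ has mean zero in
the periodic case, and that $|m|\le|r|/(N_1N_2)$. Since $|r|\le3N_1N_2N_3$, we
get for $0<\theta\le1$
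\begin{equation}\label{M}
M:=|m|\Big(\frac{\jb{\zeta_3}}{\jb{\zeta_1}\jb{\zeta_2}}\Big)^s
\lesssim|r|^\theta\,\frac{N_3^{1-\theta}}{(N_1N_2)^\theta}
\Big(\frac{\jb{\zeta_3}}{\jb{\zeta_1}\jb{\zeta_2}}\Big)^s .
\end{equation}
The fraction raised to the power $s$ is at most $2$. Thus an upper bound for
$M$ at one value of $s$ holds, up to a constant, at all larger values.

From now on
\[
0<\e\le\tfrac1{20},\qquad \beta=\tfrac12-\e,\qquad \gamma=4\beta-1=1-4\e,
\]
and implicit constants may depend on $\e$ and $s$. All functions
$F_j=F_j(\zeta_j,\tau_j)$, $g_j=g_j(\zeta_j)$ and kernels
$k=k(\zeta_1,\zeta_2,\zeta_3)$ below are nonnegative. We write
$\|F\|_c=\|\jb\sigma^cF\|_{L^2}$, and let $[k]$ and $[k]_0$ be the best
constants in
\[
\int_*kF_1F_2F_3\le[k]\,\|F_1\|_\beta\|F_2\|_\beta\|F_3\|_0,\qquad
\int_*kg_1g_2g_3\le[k]_0\prod_{j=1}^3\|g_j\|_{L^2}.
\]
Both are monotone and subadditive in $k$, and unchanged if $\zeta_1$ and
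$\zeta_2$ are interchanged. Applying Cauchy-Schwarz twice we see that
\begin{equation}\label{young}
[h(\zeta_j)]_0\le\|h\|_{L^2(G)}\qquad(j=1,2,3).
\end{equation}

\begin{lemma}\label{CS}
For every kernel $k$,
\[
\textup{(a)}\quad
[k]^2\lesssim\sup_{\zeta_3\in G,\ \lambda\in\R}
\int\frac{k^2\,d\zeta_1}{\jb{\lambda+r}^{\gamma}},
\qquad\qquad\textup{(b)}\quad[k]\lesssim[k]_0 .
\]
\end{lemma}

\begin{proof}
Let $f_j=\jb{\sigma_j}^\beta F_j$ for $j=1,2$. By Cauchy-Schwarz
\[
\Big(\int_*kF_1F_2F_3\Big)^2\le\int_*f_1^2f_2^2\ \cdot
\int_*\frac{k^2F_3^2}{\jb{\sigma_1}^{2\beta}\jb{\sigma_2}^{2\beta}} .
\]
We have $\sigma_1+\sigma_2=-(\sigma_3+r)$ and $2\beta<1<4\beta$. Hence, with
the frequencies and $\tau_3$ fixed,
\[
\int\jb{\sigma_1}^{-2\beta}\jb{\sigma_2}^{-2\beta}\,d\tau_1
\lesssim\jb{\sigma_3+r}^{-\gamma}\le1 .
\]
This proves (a). The same computation in the variables $\tau_j$ only gives
$\iint F_1F_2F_3\,d\tau_1d\tau_3\lesssim
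\|f_1\|_{L^2_\tau}\|f_2\|_{L^2_\tau}\|F_3\|_{L^2_\tau}$, which proves (b).
\end{proof}

\begin{lemma}\label{red}
Let $\theta\ge\beta$ and $M\lesssim|r|^\theta k$, where $k$ is symmetric in
$\zeta_1,\zeta_2,\zeta_3$ and $[k]<\infty$. Then
\begin{equation}\label{region}
\int_*\chi_{\{|\sigma_j|=\max_l|\sigma_l|\}}MF_1F_2F_3
\lesssim\|F_j\|_\theta\prod_{l\ne j}\|F_l\|_\beta\qquad(j=1,2,3),
\end{equation}
and consequently
$\|B(u,v)\|_{X_{s,-\theta}}\lesssim
\|u\|_{X_{s,\theta}}\|v\|_{X_{s,\beta}}+\|u\|_{X_{s,\beta}}\|v\|_{X_{s,\theta}}$.
\end{lemma}

\begin{proof}
In the given region $|r|\le3|\sigma_j|$. Since $k$ is symmetric, we may apply
the definition of $[k]$ with $\jb{\sigma_j}^\theta F_j$ in the third position.
This is \eqref{region}. Now take $F_1=\jb\zeta^s|\widehat u|$ and
$F_2=\jb\zeta^s|\widehat v|$. As $|\sigma|$ is an even function of
$(\zeta,\tau)$, duality bounds $\|B(u,v)\|_{X_{s,-\theta}}$ by a multiple of the
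supremum of $\int_*MF_1F_2F_3$ over $\|F_3\|_\theta\le1$. It remains to add the
three regions and to use $\|F_3\|_\beta\le\|F_3\|_\theta$.
\end{proof}

\section{The nonperiodic case}

Here $G=\C$, and we put $a=\frac12-6\e$.

\begin{lemma}\label{plane}
$[N_1^a]<\infty$.
\end{lemma}

\begin{proof}
We have to show
$\|(|\zeta|^aF_1)*F_2\|_{L^2}\lesssim\|F_1\|_\beta\|F_2\|_\beta$ for bounded
$F_1,F_2$ of compact support. Cut $\C$ into six sectors of angle $\frac\pi3$
with vertex $0$. We may assume that each $F_j$ is supported over one of them.
Replacing $F_2(\zeta,\tau)$ by $F_2(-\zeta,-\tau)$ changes neither side of the
inequality. On the left, by Plancherel, it only conjugates one factor of a
product, and on the right we use that $\varphi$ is odd. So we may assume that
the two sectors are equal or adjacent. The angle between $\zeta_1$ and
$\zeta_2$ is then at most $\frac{2\pi}3$, whence $N_1+N_2\le2N_3$.

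It now suffices to apply Lemma~\ref{CS}(a) to
$k=N_1^a\chi_{\{N_1+N_2\le2N_3\}}$. Fix $\zeta_3\neq0$ and choose rotated
coordinates $(p,q)$ for $\zeta_1-\zeta_2$ in which
$\Re(\zeta_3(\zeta_1-\zeta_2)^2)=2N_3pq$. By \eqref{res} we have
$\lambda+r=\lambda'-\frac32N_3pq$ with a constant $\lambda'$. Integrating first
in $q$ and using $0<\gamma<1$, we obtain
\begin{align*}
\int\frac{k^2\,d\zeta_1}{\jb{\lambda+r}^\gamma}
&\lesssim N_3^{2a}\iint_{|p|,|q|\le2N_3}
\frac{dq\,dp}{|\lambda'-\frac32N_3pq|^{\gamma}}\\
&\lesssim N_3^{2a}\int_{|p|\le2N_3}\frac{N_3^{1-\gamma}}{|N_3p|^{\gamma}}\,dp
\lesssim N_3^{2a+2-3\gamma}=1 .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop1}
If $s\ge-\frac34+4\e$, then
$\|B(u,v)\|_{X_{s,-\beta}}\lesssim\|u\|_{X_{s,\beta}}\|v\|_{X_{s,\beta}}$.
\end{prop}

\begin{proof}
Consider the symmetric kernel
\[
k=\sum_{j=1}^3\big(N_j^a+N_j^{-2\beta}\chi_{\{N_j\le1\}}\big).
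\]
We have $[k]<\infty$. For the terms $N_j^a$ this follows from Lemma~\ref{plane}
and $N_3^a\le N_1^a+N_2^a$. For the other terms it follows from
Lemma~\ref{CS}(b) and \eqref{young}, because $4\beta<2$. By Lemma~\ref{red} we
only need $M\lesssim|r|^\beta k$. To check this we may take $s=-\frac34+4\e$
and $N_1\le N_2$, and we use \eqref{M} with $\theta=\beta$.

If $N_1\ge1$, then $1-\beta+s\le0$ and $-s-\beta=\frac a2$ give
\[
M\lesssim|r|^\beta(N_1N_2)^{a/2}\le|r|^\beta N_2^a .
\]
If $N_1\le1$, then $\jb{\zeta_3}\sim\jb{\zeta_1}\jb{\zeta_2}$ and $N_3\le2N_2$.
As $4\e\le a$, we get
\[
M\lesssim|r|^\beta N_1^{-\beta}N_2^{2\e}
\le|r|^\beta\big(N_1^{-2\beta}+N_2^{4\e}\big)\lesssim|r|^\beta k .\qedhere
\]
\end{proof}

Given $s>-\frac34$, choose $\e$ with $s\ge-\frac34+4\e$ and then
$b\in(\frac12,1-\beta)$. By Cauchy-Schwarz in $\tau$ we have
$\|F\|_{Y^s}\lesssim\|F\|_{X_{s,b-1}}\le\|F\|_{X_{s,-\beta}}$. Thus
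Proposition~\ref{prop1} implies \eqref{key}, and Theorem~\ref{thm1} is proved.

\section{The periodic case}

Now $G=\Z[i]\setminus\{0\}$. All squares have sides parallel to the axes. We
begin with a classical count, whose proof we include for completeness. For its
first step compare \cite[Theorem~4]{HB}, and for its second
\cite[Section~3]{CG}.

\begin{lemma}\label{count}
A nondegenerate hyperbola contains $O(K^\e)$ lattice points in any square of
side $K\ge1$. The constant depends only on $\e$.
\end{lemma}

\begin{proof}
We may assume that there are at least five such points and that one of them is
the origin. Five points of a nondegenerate conic determine its equation up to a
factor. By Cramer's rule the hyperbola therefore has an equation
\[
c_1x^2+c_2xy+c_3y^2+c_4x+c_5y+c_6=0,\qquad d=c_2^2-4c_1c_3>0,
\]
with integer coefficients of size $O(K^{O(1)})$. After a shear
$y\mapsto y+jx$ with $j\in\{0,1,2\}$ we have $c_1\ne0$. The injective
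substitution $p=dy+c_2c_4-2c_1c_5$, $q=2c_1x+c_2y+c_4$ turns the equation into
\[
p^2-dq^2=n .
\]
Here $n$ is a fixed integer, and $n\ne0$ because the curve is not a pair of
lines. At the points to be counted, $\alpha=p+q\sqrt d$ and
$n/\alpha=p-q\sqrt d$ are bounded in modulus by some $T=(2K)^{O(1)}$. Hence
$T^{-1}\le|\alpha|\le T$ and $|n|\le T^2$.

Let $D$ be the number of positive divisors of $n$. If $d$ is a square, then
$\alpha$ divides $n$, and there are at most $2D$ solutions. Otherwise $\alpha$
generates an ideal dividing $(n)$ in the ring of integers of
$\mathbb Q(\sqrt d)$. There are at most $D^2$ such ideals, since every rational
prime has at most two prime ideal factors. Two generators of the same ideal
differ by a unit. A unit $\omega>1$ exceeds $\frac32$, because one of
$\omega\pm\omega^{-1}$ is an integer. So each ideal arises from $O(\log T)$
values of $\alpha$. The total is $O(D^2\log T)$, which is $O(K^\e)$ by the
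divisor bound $D\lesssim_\nu|n|^\nu$, $\nu>0$.
\end{proof}

Put $P=\Re(\zeta_3(\zeta_1-\zeta_2)^2)$. For fixed $\zeta_3$, the level sets of
$P$ in the $\zeta_1$-plane are those of $r$, by \eqref{res}. They are
nondegenerate hyperbolas, except for the pair of lines $P=0$. On these lines no
oscillation in time is needed.

\begin{lemma}\label{lines}
$[\chi_{\{P=0,\ r\ne0\}}]_0\le\sqrt6$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_1+\zeta_2$. If $P=0$ and $r\ne0$, then $\varphi(\zeta)\ne0$ by
\eqref{res}. To each $\zeta\in G$ with $\varphi(\zeta)\ne0$ we attach the two
lines which form the set $\{z\in\C:\Re(\zeta(2z-\zeta)^2)=0\}$. They pass
through $\zeta/2$, and each is invariant under $z\mapsto\zeta-z$.

No line is attached to two different points $\zeta$ and $\zeta'$. Indeed,
$e=\zeta-\zeta'$ would be a direction vector of that line. Then $\zeta e^2$ and
$\zeta'e^2$ would be purely imaginary, and so would their difference $e^3$ and
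finally $\zeta^3=(\zeta e^2)^3/e^6$. This contradicts $\varphi(\zeta)\ne0$.

Write $\zeta_\ell$ for the point to which the line $\ell$ is attached, and
extend $g_1,g_2$ by zero outside $G$. Then
\[
\sum_\zeta\Big(\sum_{\substack{\zeta_1+\zeta_2=\zeta\\P=0,\ r\ne0}}
g_1(\zeta_1)g_2(\zeta_2)\Big)^2
\le2\sum_\ell\sum_{z,z'\in\ell}
g_1(z)g_1(z')\,g_2(\zeta_\ell-z)g_2(\zeta_\ell-z').
\]
In the last sum the terms with $z=z'$ contribute at most
$2\|g_1\|^2_{L^2}\|g_2\|^2_{L^2}$, since the pair $(z,\zeta_\ell-z)$ determines
$\zeta_\ell$. If $z\ne z'$, each of the pairs $(z,z')$ and
$(\zeta_\ell-z,\zeta_\ell-z')$ consists of two distinct points of $\ell$. It
therefore determines $\ell$ and occurs only once. By Cauchy-Schwarz these terms
contribute at most $\|g_1\|^2_{L^2}\|g_2\|^2_{L^2}$. The lemma follows by
Cauchy-Schwarz in $\zeta$.
\end{proof}

\begin{prop}\label{prop2}
If $s\ge-\frac12+5\e$, then \eqref{key} holds with $b=\frac12$.
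\end{prop}

\begin{proof}
Let $N=\min_jN_j$. We have $N_j\sim\jb{\zeta_j}$ and $N_3/(N_1N_2)\le2/N$. So
\eqref{M} at the regularity $-\frac12+5\e$ yields
\begin{equation}\label{Mper}
M\lesssim|r|^\theta(N_1N_2N_3)^{\frac12-\theta}N^{-5\e}.
\end{equation}

\emph{The $X_{s,-1/2}$-norm.} Take $\theta=\frac12$ and the symmetric kernel
$k=\chi_{\{r\ne0\}}N^{-5\e}$. By Lemma~\ref{red} it suffices to show
$[k]<\infty$. The part of $k$ with $P=0$ is covered by Lemmas~\ref{lines}
and~\ref{CS}(b). For the part with $P\ne0$ it suffices, after summation over
$K=1,2,4,\dots$, to prove
\begin{equation}\label{dyadic}
[\chi_{\{P\ne0,\ N_j\le K\}}]\lesssim K^{9\e/2}\qquad(j=1,2,3).
\end{equation}
Let $Q$ be any square of side $K$, and fix $\zeta_3$. On the lattice points
$\zeta_1\in Q$ with $P\ne0$, the integer $r$ takes $O(K^2)$ values, and by
Lemma~\ref{count} it takes each of them $O(K^\e)$ times. Lemma~\ref{CS}(a)
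gives
\[
[\chi_{\{P\ne0,\ \zeta_1\in Q\}}]^2\lesssim K^\e\sum_{1\le n\lesssim K^2}n^{-\gamma}
\lesssim K^{9\e}.
\]
This proves \eqref{dyadic} for $j=1$, and by symmetry for $j=2$. For $j=3$ tile
the plane by such squares $Q$. If $\zeta_1\in Q$ and $N_3\le K$, then
$-\zeta_2$ lies in the concentric square $Q^*$ of side $3K$. The $Q^*$ have
bounded overlap, so \eqref{dyadic} follows from
\[
\sum_Q\|\chi_QF_1\|_\beta\|\chi_{-Q^*}F_2\|_\beta
\lesssim\|F_1\|_\beta\|F_2\|_\beta .
\]

\emph{The $Y^s$-norm.} By duality we must bound $\int_*MF_1F_2F_3$, where
$F_1=\jb\zeta^s|\widehat u|$, $F_2=\jb\zeta^s|\widehat v|$ and
$F_3=\jb{\sigma}^{-1}g_3(\zeta)$ with $\|g_3\|_{L^2}=1$. Since $\beta<\frac12$
we have $\|F_3\|_\beta\lesssim1$. Hence \eqref{region} with $\theta=\frac12$
covers the regions where $|\sigma_1|$ or $|\sigma_2|$ is the largest
modulation. Where $|\sigma_3|$ is the largest, \eqref{Mper} with
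$\theta=\frac78$ gives
\[
M\jb{\sigma_3}^{-1}\lesssim N^{-9/8}\jb{\sigma_1}^{-1/16}\jb{\sigma_2}^{-1/16}.
\]
For $j=1,2$ put $g_j=\int\jb{\sigma}^{-1/16}F_j\,d\tau$. Then
$\|g_j\|_{L^2}\lesssim\|F_j\|_\beta$, because $\beta+\frac1{16}>\frac12$. As
$|\zeta|^{-9/8}\in L^2(G)$, we conclude from \eqref{young} that this region
contributes at most a multiple of
\[
\sum_{j=1}^3\int_*N_j^{-9/8}g_1g_2g_3\lesssim\|F_1\|_\beta\|F_2\|_\beta .\qedhere
\]
\end{proof}

Every $s>-\frac12$ satisfies $s\ge-\frac12+5\e$ for some admissible $\e$. This
proves Theorem~\ref{thm2}.

\section{Open questions}

\begin{itemize}
\item[(1)] Does Theorem~\ref{thm2} hold at $s=-\frac12$? Our proof loses a small
power of $K$ in \eqref{dyadic}. Below $-\frac12$ the flow map of periodic KdV
is not smooth \cite{B97}, so a contraction argument like the one above cannot
succeed there.
\item[(2)] Can the condition of mean zero be removed? This question from
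\cite{AG} is not settled here. A nonzero mean adds a rational term to
$\varphi$, and the level sets of the resonance function are then no longer
conics.
\end{itemize}

\end{document}
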